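\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\divi{\operatorname{div}}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\tX{\widetilde X}

\begin{document}
\title[Complete intersections and the Hodge index theorem]
{On cohomologically complete intersections and the Hodge index theorem}
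\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective set-theoretic complete intersection is a cohomologically
complete intersection, and it satisfies the local and global Lefschetz
theorems for homotopy groups. We show that these conditions together are not
sufficient, even for normal varieties. The new obstruction is a positivity
property along curves of singularities, which we derive from the
Hodge--Riemann relations. We also prove that the Hodge index theorem holds on
every two-dimensional set-theoretic complete intersection, reducible or not,
in any characteristic. This sharpens Hartshorne's connectedness theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and $R=k[x_0,\ldots,x_n]$. Let
$I\subset R$ be the ideal of a closed subset $X\subset\PP^n$ of pure dimension
$d$ and codimension $c$. One calls $X$ a set-theoretic complete intersection
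if $I$ is the radical of an ideal generated by $c$ forms. It is an old problem
to recognize the $X$ with this property.

Two kinds of necessary conditions are in use. The first is the vanishing
$H^i_I(R)=0$ for $i\neq c$. Hellus and Schenzel \cite{HS} call such ideals
cohomologically complete intersections, and characterize them by the Bass
numbers of $H^c_I(R)$. The second kind consists of the theorems of Lefschetz
type. They begin with Hartshorne's connectedness theorem \cite{Har} and include
the bounds from \'etale cohomology (cf.\ \cite{Ly}). Over $\CC$ their
homotopical form is due to Hamm \cite{Ham}: the links of the affine cone over
$X$ are as highly connected as those of a complete intersection. We call this
the Lefschetz condition (cf.\ Definition \ref{def:L}).

There are cohomologically complete intersections which are not set-theoretic
complete intersections, see for instance \cite{BV,BS,SW}. All the published
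examples known to us violate a theorem of Lefschetz type. So one may ask
whether anything else stands in the way. Our main result says that something
does.

\begin{theorem}\label{main}
There are irreducible complex projective varieties $X\subset\PP^n$ with the
following properties:
\begin{enumerate}
\item[(a)] The ideal of $X$ is a cohomologically complete intersection.
\item[(b)] The cone over $X$ satisfies the Lefschetz condition. In particular
$\pi_i(\PP^n,X)=0$ for all $i\le\dim X$.
\item[(c)] $X$ is not a set-theoretic complete intersection, neither in
$\PP^n$ nor in any other projective embedding.
\end{enumerate}
One can take for $X$ a normal threefold whose singular locus is a smooth
curve. One can also take a surface whose homogeneous coordinate ring is
Cohen--Macaulay.
\end{theorem}

The obstruction is a positivity theorem (cf.\ Theorem \ref{positivity}). For
surfaces it says the following. Suppose that several sheets of a
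set-theoretic complete intersection meet along a smooth curve, without pinch
points. Then some component of the preimage of this curve in the normalization
has positive self-intersection. The sheets may be permuted by monodromy, and
this is what allows irreducible and simply connected examples. In higher
dimension holomorphic forms take the place of the sheets.

The same computation gives a Hodge index theorem for two-dimensional
set-theoretic complete intersections in all characteristics (cf.\ Theorem
\ref{index}). It follows that no image of such a surface under a morphism can
be disconnected by removing finitely many points. For the identity map this is
Hartshorne's theorem. As Example \ref{ex:cone} shows, no invariant of the
ungraded local ring at the vertex can detect the obstruction.

The ingredients of the method are classical. They are Zariski's lemma on the
components of a fibre, and the triple point formula from the theory of
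degenerations (cf.\ \cite{Fr}). Babaee and Huh \cite{BH} used the Hodge index
theorem to show that a certain tropical surface is not a limit of algebraic
ones. Our task is to handle complete intersections with arbitrary nilpotent
structure, and classes that exist only near a curve. The method needs
singularities along a curve. It does not decide the problem for smooth
varieties or for curves, such as the space curves discussed in
\cite[Section 4]{HS}.

\section{Preliminaries}

In this section the ground field is $\CC$. Cohomology has complex coefficients
unless stated otherwise.

\begin{definition}\label{def:L}
Let $Y$ be an algebraic set of pure dimension $m$ with a Whitney
stratification. We say that $Y$ satisfies the \emph{Lefschetz condition} if,
for each $s$, the normal link of every stratum of codimension $s$ in $Y$ is
$(s-2)$-connected.
\end{definition}

This means that the rectified homotopical depth of $Y$ equals $m$, and it does
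not depend on the stratification (cf.\ \cite{HL}). We need the following known
facts.

\begin{proposition}\label{lefschetz}
Let $Y\subset\CC^N$ be an algebraic set of pure dimension $m$.
\begin{enumerate}
\item[(a)] If $Y$ is defined by $N-m$ equations, then it satisfies the
Lefschetz condition.
\item[(b)] If $Y$ satisfies the Lefschetz condition, then $\CC_Y[m]$ is
perverse. In particular, for a curve $\Gamma\subset Y$ and $\gamma\in\Gamma$,
\[
\varinjlim_{U\ni\gamma}\widetilde H^j(U\setminus\Gamma)=0\quad\text{for }j\le m-3,
\]
where $U$ runs over the open neighborhoods of $\gamma$ in $Y$.
\item[(c)] The ideal of $Y$ is a cohomologically complete intersection if and
only if $\CC_Y[m]$ is perverse.
\end{enumerate}
\end{proposition}

For (a) and (b) see \cite{Ham,HL} and \cite[Section 5.1]{Di}. Statement (c) is
the theorem of Ogus \cite{Og} in the form given in \cite{RSW}. Next we recall
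two facts from Hodge theory.

\begin{proposition}\label{hodge}
Let $p\ge0$ be an integer.
\begin{enumerate}
\item[(a)] Let $E$ be a projective manifold of dimension $p+2$ with a K\"ahler
class $\omega$. If $B\in H^{p+1,1}(E)$ and $B\cup\omega=0$, then
$\sqrt{-1}^{\,p^2}\int_EB\cup\overline B\le0$.
\item[(b)] Let $Y$ be a reduced projective scheme with smooth components
$Y_i$, and let $F^\bullet$ be the Hodge filtration. Then
$F^pH^p(Y)\to\bigoplus H^{p,0}(Y_i)$ is injective. If $Y$ has simple normal
crossings, the image consists of the families of forms that agree on all
$Y_i\cap Y_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the Hodge--Riemann relation for primitive classes of type
$(p+1,1)$. For (b) we use the weight filtration (cf.\ \cite[8.2]{De}). The
kernel of $H^p(Y)\to\bigoplus H^p(Y_i)$ is $W_{p-1}$, and
$F^p\cap W_{p-1}=0$. In the normal crossing case the image is the kernel of
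$\bigoplus H^p(Y_i)\to\bigoplus H^p(Y_i\cap Y_j)$. Morphisms of mixed Hodge
structures are strict for $F^\bullet$, and the claim follows.
\end{proof}

We shall work with singularities that are resolved by a single blow-up.

\begin{definition}\label{def:good}
Let $X$ be a reduced projective scheme of pure dimension $d\ge2$, and let
$\Gamma\subset X$ be a smooth connected curve. A \emph{good resolution along
$\Gamma$} is the blow-up $\nu:\tX\to X$ of an ideal $\mathcal J\subset\OO_X$
with zero set $\Gamma$, such that $\tX$ is smooth, the exceptional divisor is
a multiple of a smooth divisor $S$, and the induced map $\rho:S\to\Gamma$ is
smooth.
\end{definition}

Topologically $X$ is then the pushout of $\tX\leftarrow S\to\Gamma$.

\begin{lemma}\label{criterion}
Let $X\subset\PP^n$ have a good resolution along $\Gamma$. Suppose that $d=2$,
or that $d=3$ and the fibres of $\rho$ are connected. If $\pi_i(\PP^n,X)=0$
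for all $i\le d$, then $X$ has the properties {\rm(a)} and {\rm(b)} of Theorem
\ref{main}.
\end{lemma}

\begin{proof}
The link of the vertex is the preimage of $X$ under the Hopf fibration
$S^{2n+1}\to\PP^n$. By assumption it is $(d-1)$-connected, as required.

Away from the vertex the cone is locally $X\times\CC$, and $X\setminus\Gamma$
is smooth. Near a point of $\Gamma$ the space $X$ is homeomorphic to the
product of $\CC$ and the cone over a circle bundle $K$ on a fibre of $\rho$.
The space $K$ is $(d-3)$-connected, which is the condition at the general
points of $\Gamma$. The link of any point of $\Gamma$ in $X$ has the homotopy
type of the join $S^1*K$, so it is $(d-1)$-connected. This proves (b), and (a)
follows from Proposition \ref{lefschetz}.
\end{proof}

\section{The defect classes}

Let $T$ be a complex manifold of dimension $p+3$ and let $D=\sum m_iE_i$ be a
finite sum with $m_i>0$. The $E_i$ are smooth divisors that meet
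transversally. They need not be connected or compact. For distinct indices put
$E_{ij}=E_i\cap E_j$ and $E_{ijl}=E_{ij}\cap E_l$. Under an integral sign a
divisor stands for its first Chern class. For holomorphic $p$-forms we write
\[
\{\delta,\eta\}=\sqrt{-1}^{\,p^2}\,\delta\wedge\overline\eta,\qquad
|\delta|^2=\{\delta,\delta\}.
\]
The form $|\delta|^2$ is positive. So $\int|\delta|^2L\ge0$ for every nef
class $L$ on a projective manifold of dimension $p+1$.

\begin{definition}
A \emph{difference system} is a family of holomorphic $p$-forms
$\delta_{ij}=-\delta_{ji}$ on $E_{ij}$ such that
\[
\delta_{ij}+\delta_{jl}+\delta_{li}=0\quad\text{on }E_{ijl},
\]
and such that $E_{ij}$ is projective whenever $\delta_{ij}\ne0$. Its
\emph{defect classes} are
\[
B_i=\sum_{j\ne i}m_j\,\iota_*\delta_{ij}\in H^{p+2}_c(E_i),
\]
where $\iota_*$ is the Gysin map of $E_{ij}\subset E_i$.
\end{definition}

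For $B\in H_c^{p+2}(E_i)$ put
$\langle B,B\rangle=\sqrt{-1}^{\,p^2}\int_{E_i}B\cup\overline B$. The normal
bundle of $E_{ij}$ in $E_i$ is the restriction of $\OO(E_j)$. Hence for
$B=\sum_j\iota_*\eta_j$, with holomorphic $p$-forms $\eta_j$ on projective
$E_{ij}$, we have
\begin{equation}\label{expand}
\langle B,B\rangle=\sum_j\int_{E_{ij}}|\eta_j|^2E_j
+\sum_{j<l}\int_{E_{ijl}}\bigl(|\eta_j|^2+|\eta_l|^2-|\eta_j-\eta_l|^2\bigr).
\end{equation}
Here we used
$\{\eta_j,\eta_l\}+\{\eta_l,\eta_j\}=|\eta_j|^2+|\eta_l|^2-|\eta_j-\eta_l|^2$.
The next identity is the basis of the paper.

\begin{lemma}\label{identity}
For every difference system
\[
\sum_im_i\langle B_i,B_i\rangle=\sum_{i<j}m_im_j\int_{E_{ij}}|\delta_{ij}|^2D.
\]
\end{lemma}

\begin{proof}
Expand the left side by bilinearity as in \eqref{expand}. On the right side
write $D=m_iE_i+m_jE_j+\sum_{l\ne i,j}m_lE_l$. For each ordered pair $(i,j)$
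the term $m_im_j^2\int_{E_{ij}}|\delta_{ij}|^2E_j$ occurs once on each side.

Now fix a set of three indices $i,j,l$. On $E_{ijl}$ we have
$\delta_{il}-\delta_{ij}=\delta_{jl}$. So the summand
$m_i\langle B_i,B_i\rangle$ contributes
\[
m_im_jm_l\int_{E_{ijl}}\bigl(|\delta_{ij}|^2+|\delta_{il}|^2-|\delta_{jl}|^2\bigr).
\]
Adding the contributions of $j$ and $l$ gives
\[
m_im_jm_l\int_{E_{ijl}}\bigl(|\delta_{ij}|^2+|\delta_{il}|^2+|\delta_{jl}|^2\bigr),
\]
which is the corresponding term on the right.
\end{proof}

For $p=0$ and $\delta_{ij}=\lambda_j-\lambda_i$ with $\lambda_i\in\mathbb R$,
the proof only uses intersection numbers of divisors. It is therefore valid on
a smooth projective threefold over any algebraically closed field. In that
case $B_i=\sum_{j\ne i}m_j(\lambda_j-\lambda_i)E_{ij}$, and the identity reads
\begin{equation}\label{identity0}
\sum_im_iB_i^2=\sum_{i<j}m_im_j(\lambda_i-\lambda_j)^2\,D\cdot E_{ij}.
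\end{equation}

For the non-compact components we need a version of Zariski's lemma.

\begin{lemma}\label{zariski}
Let $\mathcal V$ be a set of indices, $h\notin\mathcal V$, and
$Q=\sum_{i\in\mathcal V}q_iE_i$ with all $q_i>0$. Suppose that
$\delta_{hi}=0$ for $i\notin\mathcal V$. Suppose also that for
$i\in\mathcal V$ the manifold $E_{hi}$ is projective and $-Q$ is nef on it.
Then $\langle B_h,B_h\rangle\le0$.
\end{lemma}

\begin{proof}
Write $B_h=\sum_{i\in\mathcal V}q_i\,\iota_*\eta_i$ with
$\eta_i=(m_i/q_i)\delta_{hi}$. Expanding as in \eqref{expand} we obtain
\[
\langle B_h,B_h\rangle=\sum_iq_i\int_{E_{hi}}|\eta_i|^2Q
-\sum_{i<j}q_iq_j\int_{E_{hij}}|\eta_i-\eta_j|^2\le0.\qedhere
\]
\end{proof}

\section{Main results}

We begin with the positivity theorem. A prime will denote base change along a
covering.

\begin{theorem}\label{positivity}
Let $X\subset\PP^n_\CC$ be a set-theoretic complete intersection of dimension
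$d\ge2$ with a good resolution along $\Gamma$. Suppose that $\OO_S(-S)$ is
nef. Let $\Gamma'\to\Gamma$ be a connected finite \'etale covering, and let
$\beta$ be a holomorphic $(d-2)$-form on $S'=S\times_\Gamma\Gamma'$. Then the
restriction of $\beta$ to a general fibre of $S'\to\Gamma'$ is zero if
$d\ge3$, and is constant if $d=2$.

In particular, if $d=2$ and $\deg\rho\geq2$, then $\OO_S(-S)$ cannot be nef.
\end{theorem}

\begin{proof}
Put $p=d-2$. We may assume that $c\ge1$. Let $f_1,\ldots,f_c$ be forms that
define $X$. After passing to powers they have the same degree.

\emph{Step 1: a variety of dimension $d+1$.} For general $t_i\in\CC$ let
\[
W=V(f_1-t_1f_c,\ldots,f_{c-1}-t_{c-1}f_c).
\]
Then $W\cap V(f_c)=X$ as sets. So $W$ is a complete intersection of pure
dimension $d+1$. Moreover $W\setminus X$ is smooth, because it is a general
fibre of a morphism $\PP^n\setminus V(f_c)\to\CC^{c-1}$.

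Let $\mathcal J_W\subset\OO_W$ be the preimage of $\mathcal J$. Choose a
projective resolution $\pi:T\to W$ which is an isomorphism over
$W\setminus X$, such that $D=\pi^*\divi(f_c)=\sum m_iE_i$ has simple normal
crossings and $\mathcal J_W\OO_T=\OO(-Q)$ is invertible. The support of $Q$ is
$\pi^{-1}(\Gamma)$. Call $E_i$ \emph{vertical} if it occurs in $Q$, and
\emph{horizontal} otherwise. Let $\Pi$ be the union of the horizontal
components.

The ideal $\mathcal J\OO_\Pi=\OO_\Pi(-Q)$ is invertible. So $\Pi\to X$ factors
through a morphism $\mu:\Pi\to\tX$, and $Q|_\Pi$ is a positive multiple of
$\mu^*S$. If $E_h$ is horizontal and $E_i$ is vertical, then
$\mu(E_{hi})\subset S$. Hence $-Q$ is nef on $E_{hi}$.

Extend $\Gamma'\to\Gamma$ to a covering $N'\to N$ of a tubular neighborhood of
$\Gamma$ in $\PP^n$, and pull everything back to $N'$. We keep the letters
$E_i$ for the preimages of the components in $T'$. The vertical $E_i$ are
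projective manifolds. After shrinking $N$, the class of $\beta$ extends to a
class $\hat\beta\in H^p(\tX')$.

\emph{Step 2: a harmonic difference system.} Choose a form
$\beta_i\in H^{p,0}(E_i)$ for every vertical $E_i$, and set
\[
\delta_{ij}=\beta_j-\beta_i,\qquad
\delta_{hi}=-\delta_{ih}=\beta_i-\mu^*\beta,\qquad \delta_{hh'}=0
\]
for vertical $i,j$ and horizontal $h,h'$. This is a difference system. Let
$\omega$ be the pullback of a K\"ahler form on $T$. The function
\[
(\beta_i)\longmapsto\sum_{i<j}m_im_j\int_{E_{ij}}|\delta_{ij}|^2\wedge\omega,
\]
summed over all pairs of indices, is a non-negative real polynomial of degree
at most two on a finite-dimensional vector space. So it has a minimum, and we
choose the $\beta_i$ to attain it.

Let $E_i$ be vertical. The first variation with respect to $\beta_i$ gives
\[
\int_{E_i}B_i\cup\omega\cup\overline\alpha=0\quad\text{for all }
\alpha\in H^{p,0}(E_i).
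\]
The class $B_i$ has type $(p+1,1)$ and $\dim E_i=p+2$. By duality
$B_i\cup\omega=0$, so $\langle B_i,B_i\rangle\le0$ (cf.\ Proposition
\ref{hodge} (a)). For horizontal $E_h$ the same inequality holds by Lemma
\ref{zariski}. Lemma \ref{identity} now yields
\[
\sum_{i<j}m_im_j\int_{E_{ij}}|\delta_{ij}|^2D\le0.
\]
If $i$ or $j$ is vertical, then $E_{ij}$ maps to $\Gamma'$, and the class of
$D$ on $E_{ij}$ is the pullback of a positive area form on $\Gamma'$. So every
term is non-negative, and hence zero. The general fibre of
$E_{ij}\to\Gamma'$ is empty or has dimension $p$. By Fubini's theorem
\begin{equation}\label{vanish}
\delta_{ij}\text{ restricts to zero on the general fibre of }E_{ij}\to\Gamma'.
\end{equation}

\emph{Step 3: extension to a punctured neighborhood in $W$.} Let
$\gamma\in\Gamma'$ be general, and let $Y\subset T'$ be the reduced fibre over
$\gamma$. Every intersection of components that involves a vertical one is
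smooth over $\Gamma'$ near $\gamma$. Hence $Y$ has simple normal crossings. It
is the union of the manifolds $Y\cap E_i$ with $E_i$ vertical, and $Y\cap\Pi'$
is the union of the manifolds $Y\cap E_{hi}$.

By \eqref{vanish} and Proposition \ref{hodge} (b) the forms $\beta_i$ glue to
a class $e\in F^pH^p(Y)$. The classes $e$ and $\mu^*\hat\beta$ restrict to
elements of $F^pH^p(Y\cap\Pi')$ that agree on each $Y\cap E_{hi}$. So these
restrictions are equal.

Since $\pi$ is proper, there is a neighborhood $U$ of $\gamma$ in $W'$ such
that $e$ extends to $\pi^{-1}(U)$ and agrees with $\mu^*\hat\beta$ on
$\Pi'\cap\pi^{-1}(U)$. Put $U^\circ=U\setminus\Gamma'$. Over $U^\circ$ the map
$\nu$ is an isomorphism, the preimage of $X'$ in $T'$ is $\Pi'$, and $\pi$ is
an isomorphism outside of $X'$. This gives an exact Mayer--Vietoris sequence
\[
H^p(U^\circ)\to H^p(\pi^{-1}U^\circ)\oplus H^p(X'\cap U^\circ)
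\to H^p(\Pi'\cap\pi^{-1}U^\circ).
\]
Therefore the restriction of $\hat\beta$ to $X'\cap U^\circ$ comes from
$H^p(U^\circ)$.

Now $W$ is a complete intersection of dimension $p+3$. By Proposition
\ref{lefschetz}, after shrinking $U$, the class $\hat\beta$ is zero in the
reduced cohomology of $X'\cap U^\circ=\nu^{-1}(U\cap X')\setminus S'$.

For $p=0$ this says that $\beta$ is constant on the fibre $S'_\gamma$. For
$p\ge1$ the Gysin sequence of the smooth divisor $S'\subset\tX'$ shows that
$\beta|_{S'_\gamma}$ lies in $c_1(\OO(S'))\cup H^{p-2}(S'_\gamma)$. This space
contains no non-zero class of type $(p,0)$. So $\beta|_{S'_\gamma}=0$.

For the last statement choose $\Gamma'$ such that $S'$ is a disjoint union of
copies of $\Gamma'$. Let $\beta$ be $1$ on one copy and $0$ on the others.
\end{proof}

For surfaces there is a global counterpart in all characteristics. Let
$Z\subset\PP^n_k$ be a complete intersection scheme of dimension two. Put
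$X=Z_{\rm red}$, and let $[Z]=\sum n_\alpha X_\alpha$ be the cycle of $Z$. On
$\Pic(X)\otimes\mathbb R$ we consider the form
\[
(L,M)=\sum_\alpha n_\alpha\,L\cdot M\cdot X_\alpha .
\]
The hyperplane class is denoted by $H$.

\begin{theorem}\label{index}
If $L\in\Pic(X)\otimes\mathbb R$ and $(L,H)=0$, then $(L,L)\le0$. Equality
holds only if $L$ is numerically trivial on $X$.
\end{theorem}

\begin{proof}
Let $Z=V(f_1,\ldots,f_c)$, where we may assume that $c\ge1$. Replacing the
$f_i$ by powers multiplies $[Z]$ by a constant. So we may assume that they
have the same degree. Put $K=k(t_1,\ldots,t_{c-1})$ and
\[
W=V(f_1-t_1f_c,\ldots,f_{c-1}-t_{c-1}f_c)\subset\PP^n_K.
\]
This is a complete intersection of pure dimension three, and
$W\cap V(f_c)=Z_K$. It is irreducible, since its dense open subset
$W\setminus V(f_c)$ is the generic fibre of
$\PP^n\setminus V(f_c)\to\mathbb A^{c-1}$. Hence the components of
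$W_{\overline K}$ are conjugate over $K$. Each of them cuts out on $V(f_c)$ a
combination of the $X_\alpha$, and the $X_\alpha$ are defined over $k$. So all
these cycles are equal, and each is a positive multiple of $[Z]$.

Choose one component. By \cite{dJ} it has an alteration $\pi:T\to
W_{\overline K}$, with $T$ smooth, projective and connected, such that
$D=\pi^*\divi(f_c)=\sum m_iE_i$ has simple normal crossings. The divisor $D$
is nef and connected, and $\pi_*D$ is a positive multiple of $[Z]$. On
$\Pic(D_{\rm red})\otimes\mathbb R$ put
$(M,M')_D=\sum m_i\,M\cdot M'\cdot E_i$. On classes from $X$ this is a
positive multiple of the given form.

Let $A$ be ample on $T$ and suppose that $(M,A)_D=0$. The weights
$w_{ij}=m_im_j\,A\cdot E_{ij}$ define a connected graph. The image of its
Laplacian consists of the vectors with sum zero. So there are
$\lambda_i\in\mathbb R$ with
\[
\sum_jw_{ij}(\lambda_i-\lambda_j)=m_i\,M\cdot A\cdot E_i\quad\text{for all }i.
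\]
With $B_i=\sum_{j\neq i}m_j(\lambda_j-\lambda_i)E_{ij}$ this means that
$M+B_i$ is orthogonal to $A$ on $E_i$. The Hodge index theorem on $E_i$ gives
$(M+B_i)^2\le0$. Moreover $\sum m_i\,M\cdot B_i=0$ by antisymmetry. From
\eqref{identity0} we get
\begin{equation}\label{sum}
(M,M)_D=\sum_im_i(M+B_i)^2-\sum_{i<j}m_im_j(\lambda_i-\lambda_j)^2D\cdot E_{ij}\le0.
\end{equation}
Thus the form has at most one positive square. Since $(H,H)_D>0$, it is
negative semi-definite on the orthogonal complement of $H$. This proves the
inequality.

Now let $(L,H)=(L,L)=0$. By semi-definiteness $L$ lies in the radical of
$(\ ,\ )_D$. In particular $(L,A)_D=0$, and we may take $M=L$. Then all terms
in \eqref{sum} vanish. So $L+B_i$ is numerically trivial on $E_i$, and
$(\lambda_i-\lambda_j)H\cdot E_{ij}=0$ for all $i,j$. It follows that
$L\cdot H\cdot E_i=-B_i\cdot H=0$.

Each $X_\alpha$ is dominated by some $E_i$, so $L\cdot H\cdot X_\alpha=0$. By
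the Hodge index theorem on a resolution of $X_\alpha$ we have
$L^2\cdot X_\alpha\le0$, with equality only if $L$ is numerically trivial on
$X_\alpha$. Since $(L,L)=0$, equality holds for all $\alpha$.
\end{proof}

\begin{corollary}\label{connected}
Let $X\subset\PP^n_k$ be a set-theoretic complete intersection of dimension
two, and let $\varphi:X\to Y$ be a surjective morphism onto a reduced
projective scheme. Then $Y$ cannot be disconnected by removing finitely many
points.
\end{corollary}

\begin{proof}
Otherwise, as $Y$ is connected, we have $Y=Y_1\cup Y_2$ with closed subsets of
positive dimension and $Y_1\cap Y_2$ finite. A general very ample divisor
misses $Y_1\cap Y_2$. So it is a sum $A_1+A_2$ of Cartier divisors with
$A_i\subset Y_i$. The classes $L_i=\varphi^*A_i$ are nef, with $(L_1,L_2)=0$
and $(L_i,H)>0$. Choose $t>0$ such that $L=L_1-tL_2$ is orthogonal to $H$.
Then $(L,L)\ge0$. But $L$ has positive degree on a curve that maps onto a
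curve in $Y_1$. This contradicts Theorem \ref{index}.
\end{proof}

We now construct the varieties of Theorem \ref{main}. The ground field is
again $\CC$.

\begin{proposition}\label{surface}
There is an irreducible surface $X\subset\PP^n$ with Cohen--Macaulay
homogeneous coordinate ring and $\pi_i(\PP^n,X)=0$ for $i\le2$, which has a
good resolution along a curve $\Gamma$ with $S$ connected, $\deg\rho=3$ and
$S^2<0$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a curve of genus two. Its fundamental group maps onto the
symmetric group on three letters. So there is a connected \'etale covering
$\rho:S\to\Gamma$ of degree three that is not Galois. Embed $S$ in $\PP^3$ in
such a way that $\OO_S(1)$ is the pullback of a line bundle on $\Gamma$. Let
$\tX_0\subset\PP^3$ be a smooth surface of large degree $a$ containing $S$. By
adjunction
\[
S^2=2g(S)-2-(a-4)\deg S<0.
\]

Let $X_0$ be the pushout of $\tX_0\leftarrow S\to\Gamma$. It is a scheme, and
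$\OO(1)$ descends to it (cf.\ \cite[2.2 and 5.4]{Fe}). The descended bundle is
ample, so $X_0$ is projective. Along $\Gamma$ it is analytically the product
of $\CC$ and the union of the three coordinate axes in $\CC^3$. Hence $X_0$ is
Cohen--Macaulay, and $\tX_0$ is its blow-up along $\Gamma$.

The surface $\tX_0$ is simply connected. By van Kampen's theorem $\pi_1(X_0)$
is the quotient of $\pi_1(\Gamma)$ by the normal closure of $\pi_1(S)$. This
subgroup has index three and is not normal. So $\pi_1(X_0)=1$.

The sheaf $\nu_*\OO_{\tX_0}/\OO_{X_0}\simeq\rho_*\OO_S/\OO_\Gamma$ is a direct
summand of $\rho_*\OO_S$ and has no sections, because $S$ is connected.
Therefore $H^1(X_0,\OO)=0$. It follows that a sufficiently ample embedding of
$X_0$ has a Cohen--Macaulay coordinate ring.

Let $X$ be the blow-up of $X_0$ at a smooth point, embedded by the forms of a
large degree that vanish at this point. Its coordinate ring is
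Cohen--Macaulay. Indeed, by \cite{CH} this holds for the blow-up of any local
complete intersection in an arithmetically Cohen--Macaulay scheme, embedded in
this way. The surface $X$ is simply connected, and the exceptional curve is a
line in $\PP^n$. So $\pi_2(X)\to\pi_2(\PP^n)$ is surjective.
\end{proof}

\begin{proposition}\label{threefold}
There is a normal threefold $X\subset\PP^n$ with $\pi_i(\PP^n,X)=0$ for
$i\le3$, which has a good resolution along a curve $\Gamma$ with the following
properties: $\OO_S(-S)$ is ample, and $S'\simeq C\times\Gamma'$ for an
elliptic curve $C$ and a connected finite \'etale covering
$\Gamma'\to\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the surface $S$.} Let $\zeta$ be a primitive sixth root of unity
and $C=\CC/\ZZ[\zeta]$. Let $G$ be an elliptic curve with a point $\tau$ of
order six. Let $S_0$ be the quotient of $C\times G$ by
$(u,v)\mapsto(\zeta u,v+\tau)$. It is a bundle over
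$G_0=G/\langle\tau\rangle$ with fibre $C$, and it has a zero section
$\sigma_0$ with $\sigma_0^2=0$. The canonical bundle $K_{S_0}$ is the pullback
of a torsion line bundle on $G_0$. The divisor $\sigma_0+C$ is ample.

Take a large integer $b$ prime to $3$ and a smooth curve
$\Gamma\in|b(\sigma_0+C)|$. Put $S=S_0\times_{G_0}\Gamma$, with projection
$\rho:S\to\Gamma$. By Lefschetz, $\pi_1(\Gamma)\to\pi_1(G_0)$ is surjective.
So $\Gamma'=\Gamma\times_{G_0}G$ is connected, $S'\simeq C\times\Gamma'$, and
the monodromy of $\rho$ is generated by $\zeta$. Since $\zeta-1$ is a unit of
$\ZZ[\zeta]$, the coinvariants of $H_1(C,\ZZ)$ vanish. Hence
\begin{equation}\label{H1}
H_1(S,\ZZ)\simeq H_1(\Gamma,\ZZ).
\end{equation}
We have $K_S=\rho^*M$ with $M=\OO(2K_{S_0}+\Gamma)|_\Gamma$, and $M$ is very
ample because $b$ is large.

The map $\rho$ has two sections $\sigma$ and $\sigma_1$, induced by $\sigma_0$
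and by $\Gamma\subset S_0$. They satisfy $\sigma^2=\sigma_1^2=0$ and
$\sigma\cdot\sigma_1=b$. For large $t$ the divisor $H=2\sigma+\sigma_1+tC$
embeds $S$ in some $\PP^m$, $m\geq4$, with the fibres as plane cubics. Note
that
\begin{equation}\label{degrees}
H\cdot C=3,\qquad H\cdot(\sigma_1-\sigma)=b.
\end{equation}

\emph{Step 2: the threefold $\tX$.} Let $V\subset\PP^m$ be the intersection of
$m-3$ general hypersurfaces of large degree $a$ containing $S$. Then
$\omega_V=\OO_V(\kappa)$ with $\kappa=(m-3)a-m-1$. The equations define a
general map from $\OO_S(-a)^{m-3}$ to the conormal bundle of $S$, which has
rank $m-2$. This map drops rank by one, transversally, at finitely many
points. So $V$ is smooth except at these points, and there it has the local
form $xw=yz$ with $S=\{x=y=0\}$.

Let $J=\OO_V(S)$. At a singular point $J$ is generated by $1$ and
$z/x=w/y$. The projective scheme $\tX=\PP_V(J)$ is a small resolution of $V$,
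with the charts
\[
z=\lambda x,\ w=\lambda y\qquad\text{and}\qquad x=\lambda^{-1}z,\ y=\lambda^{-1}w.
\]
The section $1$ of $J$ vanishes on the divisor $\lambda^{-1}=0$. This divisor
maps isomorphically to $S$, and we call it $S$ again.

The other small resolution is the blow-up of $V$ along $S$. It is the smooth
intersection of $m-3$ very ample divisors in the blow-up of $\PP^m$ along $S$.
By Lefschetz it is simply connected, and its second homology group is free of
rank two, with dual basis given by $H$ and the exceptional divisor. The two
resolutions are isomorphic outside of curves, and removing curves from a
smooth threefold changes neither $\pi_1$ nor $H_2$. Put $L=\kappa H+S$. We
conclude that $\pi_1(\tX)=1$ and that
\begin{equation}\label{H2}
H_2(\tX,\ZZ)\to\ZZ^2,\qquad\xi\mapsto(H\cdot\xi,\,L\cdot\xi)
\end{equation}
is an isomorphism. By adjunction $L|_S=K_S$. So
$\OO_S(-S)=\OO_S(\kappa H-K_S)$ is ample for large $a$.

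\emph{Step 3: the contraction.} Dualizing the sequence of $S\subset V$ gives
\[
0\to\OO_V(\kappa)\to J(\kappa)\to\omega_S\to0.
\]
The outer terms are globally generated, and $H^1(V,\OO_V(\kappa))=0$. So
$J(\kappa)$ is globally generated, and its sections embed $\tX$ in
$\PP^n\times V$ for some $n$. Let $\nu:\tX\to X\subset\PP^n$ be the first
projection, with image $X$. Then $\nu^*\OO(1)=L$. All sections of $\omega_S$
lift, so $\nu|_S$ is $\rho$ followed by the embedding of $\Gamma$ by $|M|$.

The subspace $H^0(V,\OO_V(\kappa))$ of the linear forms on $\PP^n$ generates
an ideal $\mathcal J\subset\OO_X$ with $\mathcal J\OO_{\tX}=\OO(-S)$. The
linear projection defined by this subspace is the rational map
$X\dashrightarrow V$, followed by a Veronese embedding. Thus
$\tX\subset X\times V$ is the closure of its graph. In other words, $\nu$ is
the blow-up of $\mathcal J$. So it is a good resolution along $\Gamma$.

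To see that $X$ is normal, put $\mathcal A_j=\nu_*\OO(-jS)$. Then
$\mathcal A_j/\mathcal A_{j+1}\subset\rho_*\OO_S(-jS)$. The map
$\mathcal J^j\to\rho_*\OO_S(-jS)$ is surjective for all $j\ge0$. Indeed, this
can be checked on the fibres $C$, where it says that the forms of degree
$j\kappa$ span $H^0(C,\OO_C(j\kappa))$. This holds for a plane cubic. Hence
$\mathcal A_j=\mathcal J^j+\mathcal A_{j+1}$. As $\mathcal A_j=\mathcal J^j$
for large $j$, descending induction gives $\nu_*\OO_{\tX}=\OO_X$.

\emph{Step 4: the topology.} The group $\pi_1(\tX)$ is trivial and
$\pi_1(S)\to\pi_1(\Gamma)$ is surjective. So $X$ is simply connected by van
Kampen's theorem. With integer coefficients there is the exact sequence
\[
H_2(S)\to H_2(\tX)\oplus H_2(\Gamma)\to H_2(X)\to H_1(S)\to H_1(\Gamma).
\]
Its last map is injective by \eqref{H1}, and $\rho$ has a section. Therefore
$H_2(X)$ is the quotient of $H_2(\tX)$ by the image of
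$\Ker(H_2(S)\to H_2(\Gamma))$.

The class $L$ vanishes on this kernel. The kernel contains $C$ and
$\sigma_1-\sigma$, whose $H$-degrees are coprime by \eqref{degrees}. So under
\eqref{H2} its image is $\ZZ\oplus0$. It follows that
$H_2(X)\to H_2(\PP^n)$ is an isomorphism. Since $H_3(\PP^n)=0$, the relative
Hurewicz theorem gives $\pi_i(\PP^n,X)=0$ for $i\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The varieties of Propositions \ref{surface} and \ref{threefold} have the
properties (a) and (b) by Lemma \ref{criterion}. In both cases $\OO_S(-S)$ is
ample. For the surface $\deg\rho=3$. For the threefold, a non-zero holomorphic
$1$-form on $C$ gives a form on $S'=C\times\Gamma'$ that is non-zero on every
fibre. These data do not depend on a projective embedding, so Theorem
\ref{positivity} gives (c). Finally, the threefold is singular exactly along
$\Gamma$, because the fibres of $\nu$ over $\Gamma$ are elliptic curves.
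\end{proof}

\section{Examples and Remarks}

Theorem \ref{index} already applies to very small surfaces, in every
characteristic.

\begin{example}\label{ex:quadrics}
Let $Q_1,Q_2\subset\PP^n_k$ be smooth quadric surfaces whose intersection, as
a set, is a line $\Gamma$. Then $X=Q_1\cup Q_2$ is not a set-theoretic
complete intersection, although its ideal is a cohomologically complete
intersection. This occurs already in $\PP^4$, for
\[
Q_1=V(z,\;x_0w-x_1y),\qquad Q_2=V(y,\;x_0w+w^2-x_1z).
\]
\end{example}

\begin{proof}
Choose lines $\ell_i\subset Q_i$ disjoint from $\Gamma$. They are Cartier
divisors on $X$. Suppose that a complete intersection has the cycle
$n_1Q_1+n_2Q_2$. Then $L=n_2\ell_1-n_1\ell_2$ satisfies $(L,H)=(L,L)=0$ and is
not numerically trivial. This contradicts Theorem \ref{index}.

The $Q_i$ are complete intersections of codimension $n-2$, and $\Gamma$ is one
of codimension $n-1$. The Mayer--Vietoris sequence gives $H^i_I(R)=0$ for
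$i>n-2$.
\end{proof}

By \cite[Lemma 4.3]{HS}, a regular sequence of length $c$ in a cohomologically
complete intersection of height $c$ generates it up to radical if and only if
it is regular on the Matlis dual of $H^c_I$. The next example shows that such
sequences can exist while none of them is homogeneous. So the arithmetic rank
of its ideal is smaller than the homogeneous arithmetic rank; the question of
their equality is recorded in \cite[Section 2]{Va}. For equations of other
reducible varieties of minimal degree see \cite{Ba,Mo}.

\begin{example}\label{ex:cone}
In $R=k[x_0,x_1,y_0,y_1,z_0,z_1]$ let
\[
I=(z_0,z_1,x_0y_1-x_1y_0)\cap(y_0,y_1,x_0z_1-x_1z_0).
\]
Put $q=x_0(y_1+z_1)-x_1(y_0+z_0)$. Then $R/I$ is Cohen--Macaulay, and
\[
I=\Rad\,(y_0z_0+qx_0^2,\ \ y_0z_1+y_1z_0+2qx_0x_1,\ \ y_1z_1+qx_1^2).
\]
But $I$ is not the radical of an ideal generated by three forms.
\end{example}

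\begin{proof}
The two components are complete intersections of height three, and their sum
is a complete intersection of height four. So $R/I$ is Cohen--Macaulay. The
last claim is a case of Example \ref{ex:quadrics}.

Regard a point of $k^6$ as a triple of binary linear forms $x,y,z$. Then
$V(I)$ is given by $yz=0$ and $q=0$, while the three equations say that
$yz+qx^2=0$. Suppose that they hold. If $qx^2\neq0$, then $y$ and $z$ are
multiples of $x$ by unique factorization. This gives $q=0$, a contradiction.
So $qx^2=0$ and $yz=0$. Since $x=0$ implies $q=0$, the point lies in $V(I)$.
The converse is clear.
\end{proof}

Two planes in $\PP^3$ show that the nefness assumption in Theorem
\ref{positivity} is needed. The smoothness of $\rho$ is needed as well. The
last equation in the next example is of the kind used for scrolls in
\cite{BV}.

\begin{example}
Let $X\subset\PP^6$ be the union of the lines joining the point $(s^2:t^2)$ of
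a line $\Gamma$ to the point $(s^4:s^3t:\cdots:t^4)$ of a rational normal
quartic in a complementary $\PP^4$. The normalization of $X$ is the scroll of
type $(2,4)$. The preimage $S$ of $\Gamma$ has $S^2=-2$, and $S\to\Gamma$ is a
double covering with two branch points. Nevertheless $X$ is a set-theoretic
complete intersection. It is cut out by three forms in $y_0,\ldots,y_4$ that
define the quartic (cf.\ \cite{BV}), together with
$x_0^2y_4-2x_0x_1y_2+x_1^2y_0$. Indeed, on the cone over the quartic the last
form becomes a multiple of $(x_0t^2-x_1s^2)^2$.
\end{example}

Both of our obstructions use homogeneous equations and singularities along a
curve. We do not know whether either restriction can be removed.

\begin{problem}
Is there a smooth projective variety with the properties (a), (b) and (c) of
Theorem \ref{main}? Are the cones over the varieties of Propositions
\ref{surface} and \ref{threefold} set-theoretic complete intersections when
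inhomogeneous equations are allowed?
\end{problem}

\end{document}
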